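\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lp}{{L^p(\Omega)}}

\begin{document}
\title{\bf A short proof of the Euler--Maruyama rates for SDEs with Lebesgue--H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\hrulefill}
\vskip1mm\noindent{\bf Abstract} For stochastic differential equations with additive Brownian noise and drift in $L^q([0,T];\mathcal{C}_b^\alpha)$, Wei, Hu, Lv and Yuan proved that the Euler--Maruyama method has strong order almost $(1+\alpha)/2$ if $q\geq2$, and order $1-1/q$ if $2/(1+\alpha)<q<2$. We prove both results, in the same norms, by one elementary argument which uses neither stochastic sewing nor Girsanov's theorem. The point is that the main part of the error is an antisymmetric function of the current position and the last grid position of the scheme. For $q<2$ the argument gives a better order, which tends to $(1+\alpha)/2$ as $q\uparrow2$.
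\vskip1mm\noindent{\hrulefill}

\section{Introduction}\label{sec1}
Fix $T>0$ and $x\in\R^d$. This paper deals with the strong approximation of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^tb(r,X_r)dr+B_t,\quad t\in[0,T].
\end{equation}
Here $B$ is a standard $\R^d$-valued $\{\cF_t\}$-Brownian motion on a filtered probability space, and the drift $b$ is a Borel map from $[0,T]\times\R^d$ to $\R^d$.

The noise makes \eqref{sde} well posed far beyond the Lipschitz class; see Zvonkin \cite{Zvo} and Veretennikov \cite{Ver} for bounded drifts, and Flandoli, Gubinelli and Priola \cite{FGP} for H\"older ones. Galeati and Gerencs\'er \cite{GG} and Wei, Hu and Yuan \cite{WHY} treated drifts which are $\alpha$-H\"older in space and only $L^q$ in time, with $q>2/(1+\alpha)$. Such a drift has no meaningful values at fixed times, so the Euler--Maruyama method freezes the space variable alone:
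\begin{equation}\label{em}
X_t^n=x+\int_0^tb(r,X^n_{\kappa_n(r)})dr+B_t,\qquad \kappa_n(r)=\frac Tn\Big\lfloor\frac{nr}T\Big\rfloor .
\end{equation}

Consider first drifts that do not depend on time. For $\alpha$-H\"older $b$, Menoukeu Pamen and Taguchi \cite{MT17} obtained the order $\alpha/2$ from the It\^o--Tanaka trick. By estimating the resulting quadrature error more carefully, Dareiotis and Gerencs\'er \cite{DG} reached almost $1/2$, and Neuenkirch and Sz\"olgyenyi \cite{NS} reached almost $\min\{3/4,(1+\alpha)/2\}$ for Sobolev drifts in dimension one. The order almost $(1+\alpha)/2$ in every dimension is due to Butkovsky, Dareiotis and Gerencs\'er \cite{BDG}, and the exponent $(1+\alpha)/2$ cannot be improved \cite{EMY}. The proof in \cite{BDG} combines L\^e's stochastic sewing lemma \cite{Le} with Girsanov's theorem. So do its extensions to Sobolev drifts \cite{DGL} and, recently, to unbounded H\"older drifts \cite{MT26}.

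Drifts that are only $L^q$ in time were studied by Wei, Hu, Lv and Yuan \cite{WHLY}, by two separate methods. For $q\geq2$ they use Schauder theory in Lebesgue--H\"older spaces, a shifted stochastic sewing lemma with controls, and Girsanov's theorem. For $q<2$ the change of measure is unavailable, and they apply the sewing lemma three times, together with conditional regularity estimates for $X-B$ and $X^n-B$. Their later work on Dini drifts \cite{WHLY2} also relies on sewing.

We prove both error estimates of \cite{WHLY} at once, without these tools. Apart from the inequalities of H\"older, Minkowski and Young, we need only It\^o's formula, the Burkholder--Davis--Gundy (BDG) inequality, and the solvability of the Kolmogorov equation with \emph{smooth} coefficients. The further result of \cite{WHLY} on Picard iteration concerns a different approximation and is not treated here.

\subsection{Setup and notation}\label{sec1.1}
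The following conventions are in force throughout.

$\bullet$ For a function $\varphi$ on $\R^d$, put $\|\varphi\|_0=\sup|\varphi|$, $[\varphi]_\alpha=\sup_{y\neq z}|\varphi(y)-\varphi(z)|/|y-z|^\alpha$ and $\|\varphi\|_\alpha=\|\varphi\|_0+[\varphi]_\alpha$. We write $\nabla\varphi$ for the Jacobian matrix, $I$ for the identity matrix, and $\E^t=\E[\,\cdot\,|\cF_t]$.

$\bullet$ We set $f(r)=\|b(r,\cdot)\|_\alpha$. Our standing assumption is
\begin{equation}\label{ass}
\alpha\in(0,1),\qquad q\in(2/(1+\alpha),\infty],\qquad \|b\|_{q,\alpha}:=\|f\|_{L^q(0,T)}<\infty .
\end{equation}
After changing $b$ on a null set of times, $f$ is finite everywhere.

$\bullet$ For a continuous process $\Xi$, with the convention $0/0=0$,
\begin{align*}
\|\Xi\|_{p,\gamma,T}&=\Big\|\sup_{t\leq T}|\Xi_t|\Big\|_\Lp+\Big\|\sup_{0\leq s<t\leq T}\frac{|\Xi_t-\Xi_s|}{(t-s)^\gamma}\Big\|_\Lp,\\
\|\Xi\|_{p,\gamma,q,T}&=\Big\|\sup_{t\leq T}|\Xi_t|\Big\|_\Lp+\Big\|\sup_{0\leq s<t\leq T}\frac{|\Xi_t-\Xi_s|}{(t-s)^\gamma\|f\|_{L^q(s,t)}}\Big\|_\Lp.
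\end{align*}
The second norm is the one denoted by $\|\cdot\|_{p,\gamma,q,w_{b,\alpha,q},T}$ in \cite{WHLY}.

$\bullet$ Constants $C$ may change from line to line. They depend only on $d,\alpha,T,q,\|b\|_{q,\alpha}$ and the exponents in use, such as $p,\epsilon,\gamma$. They never depend on $n$.

$\bullet$ $K(t,\cdot)$ is the density of $B_t$, $\cP_t\varphi=K(t,\cdot)*\varphi$, and $\cP_0\varphi=\varphi$. By scaling,
\begin{equation}\label{heat}
\int_{\R^d}|\nabla^iK(t,z)|\,|z|^\theta dz\leq Ct^{\frac{\theta-i}2},\qquad i=0,1,2,\quad \theta\in[0,2].
\end{equation}

$\bullet$ We put $h=T/n$, $t_k=kh$, $\bar q=\min\{q,2\}$ and $\delta=h^{1-1/\bar q}$. The number $\delta$ bounds the size of one step: $\sqrt h\leq C\delta$ and, by H\"older's inequality in \eqref{em},
\begin{equation}\label{step}
\|X^n_r-X^n_{\kappa_n(r)}\|_\Lp\leq C\delta,\qquad r\in[0,T],\quad p\in[2,\infty).
\end{equation}

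$\bullet$ Given $\epsilon\in(0,\alpha/2)$, the conjugate exponents $m<2<m'$ are defined by
\begin{equation}\label{m}
1/m=1/2+\epsilon,\qquad 1/m'=1/2-\epsilon .
\end{equation}

\subsection{Main results}\label{sec1.2}
Assume \eqref{ass}, let $X$ be an adapted solution of \eqref{sde}, and let $X^n$ be given by \eqref{em}. The first statement is \cite[Theorem 1.1]{WHLY}.

\begin{theorem}\label{the1}
Suppose that $q\geq2$. For all $p\in[2,\infty)$, $\epsilon\in(0,\alpha/2)$ and $\gamma\in(0,1/2-1/q+\epsilon)$,
\[
\|X-X^n\|_{p,\gamma,T}\leq Cn^{-\frac{1+\alpha}2+\epsilon}.
\]
\end{theorem}

\begin{remark}\label{rem1}
By \cite{GG,WHY}, the solution $X$ exists and is unique. The proofs below use nothing about $X$ except that it is adapted and satisfies \eqref{sde}.
\end{remark}

The second statement contains \cite[Theorem 1.3]{WHLY}, which is \eqref{old} below.

\begin{theorem}\label{the2}
Suppose that $q<2$. For all $p\in[2,\infty)$, $\epsilon\in(1/q-1/2,\alpha/2)$ and $\gamma\in(0,1/2-1/q+\epsilon)$,
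\begin{equation}\label{new}
\|X-X^n\|_{p,\gamma,q,T}\leq Cn^{-(1-\frac1q)(1+\alpha-2\epsilon)}.
\end{equation}
In particular, for all $p\in[2,\infty)$ and $\gamma\in(0,(1+\alpha)/2-1/q)$,
\begin{equation}\label{old}
\|X-X^n\|_{p,\gamma,q,T}\leq Cn^{-(1-\frac1q)}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem2}
For the supremum of the error, \eqref{new} gives every order below $(1-1/q)(2+\alpha-2/q)$. This number exceeds $1-1/q$ and tends to $(1+\alpha)/2$ as $q\uparrow2$. Hence the jump at $q=2$ noted in \cite[Remark 1.4]{WHLY} disappears. We do not claim that the new order is optimal.
\end{remark}

\subsection{Outline of the proof strategy}\label{sec1.3}
As in \cite{MT17,DG,NS,WHLY}, the It\^o--Tanaka trick reduces the problem to the quadrature error
\[
\int_s^tG(r,X_r^n)\big[b(r,X_r^n)-b(r,X^n_{\kappa_n(r)})\big]dr,\qquad G=I+\nabla V,
\]
where $V$ solves a Kolmogorov equation. This is the term for which sewing and Girsanov's theorem are normally used. Instead, suppressing $r$, we split the integrand as
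\begin{equation}\label{split}
G(y)[b(y)-b(z)]=\underbrace{\tfrac12[G(y)-G(z)][b(y)-b(z)]}_{S(y,z)}+\underbrace{\tfrac12[G(y)+G(z)][b(y)-b(z)]}_{F(y,z)}.
\end{equation}
The symmetric part $S$ is a product of two increments, so it is small enough in absolute value. The part $F$ is only of size $|y-z|^\alpha$, but it is antisymmetric, while the heat kernel is symmetric. This supplies the missing factor $\sqrt h$, and it requires only that $G$ be bounded.

To sum the contributions of $F$, we make a single martingale decomposition on the grid of the scheme. Within one step the drift merely shifts a Gaussian variable. The $\ell^2$-norm of these shifts enters our bound linearly, whereas a change of measure would exponentiate its square. This is why $q<2$ needs no separate argument.

The devices themselves are classical. The martingale decomposition is of Gordin's type \cite{Gor}, and the symmetrization is familiar from the study of antisymmetric functionals of reversible Markov processes \cite{DFGW}. Our contribution is to apply them to the Euler--Maruyama error through \eqref{split} and Lemma \ref{lem3}.

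\section{Useful lemmas}\label{sec2}
In this section $p\in[2,\infty)$ and $\epsilon\in(0,\alpha/2)$ are fixed, and $m,m'$ are as in \eqref{m}.

Let $0\leq s<t\leq T$, and let $a:[s,t]\times\R^d\to\R^d$ be smooth and bounded together with all its derivatives. By the classical theory \cite[Chapter 9]{Kry}, applied to each component, the problem
\begin{equation}\label{pde}
\partial_rV+\tfrac12\Delta V+(I+\nabla V)a=0\ \ \text{on }[s,t]\times\R^d,\qquad V(t,\cdot)=0,
\end{equation}
has an $\R^d$-valued solution such that $V,\partial_rV,\nabla V,\nabla^2V$ are bounded and continuous. We need bounds that do not depend on the smoothness of $a$. They follow by moving along an integral curve of $a$, an idea of Krylov and Priola \cite{KP} which was used for Lebesgue--H\"older drifts in \cite{WHY}.

\begin{lemma}\label{lem1}\textbf{(Gradient bounds)}
There are $N_0,C>0$, depending only on $d,\alpha,\epsilon,T$, such that if $N:=\big(\int_s^t[a(r)]_\alpha^mdr\big)^{1/m}\leq N_0$, then
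\[
\sup_{s\leq r\leq t}\|\nabla V(r)\|_0+\Big(\int_s^t\|\nabla^2V(r)\|_0^2dr\Big)^{\frac12}\leq CN.
\]
\end{lemma}

\begin{proof}
Let $M=\sup_r\|\nabla V(r)\|_0<\infty$. Fix $(r,y)$ and let $\chi$ solve $\dot\chi_\tau=a(\tau,\chi_\tau)$ with $\chi_r=y$. The function $W(\tau,z)=V(\tau,\chi_\tau+z)$ satisfies $\partial_\tau W+\frac12\Delta W+a(\tau,\chi_\tau)+\Phi=0$, where
\[
\Phi(\tau,z)=\big[I+\nabla V(\tau,\chi_\tau+z)\big]\big[a(\tau,\chi_\tau+z)-a(\tau,\chi_\tau)\big].
\]
By Duhamel's formula,
\[
V(r,y+z)=\int_r^ta(\tau,\chi_\tau)d\tau+\int_r^t\cP_{\tau-r}\Phi(\tau,\cdot)(z)d\tau .
\]
As $\Phi$ and $\nabla\Phi$ are bounded, we may differentiate twice in $z$ under the integral, and we do so at $z=0$. Since $|\Phi(\tau,z)|\leq C(1+M)[a(\tau)]_\alpha|z|^\alpha$ and $y$ is arbitrary, \eqref{heat} gives
\[
\|\nabla^iV(r)\|_0\leq C(1+M)\int_r^t(\tau-r)^{\frac{\alpha-i}2}[a(\tau)]_\alpha d\tau,\qquad i=1,2.
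\]
Because $\epsilon<\alpha/2$, we have $\tau^{(\alpha-1)/2}\in L^{m'}(0,T)$ and $\tau^{(\alpha-2)/2}\in L^{1/(1-\epsilon)}(0,T)$. For $i=1$, H\"older's inequality yields $M\leq C(1+M)N$. Hence $M\leq2CN\leq1$ if $N_0$ is small. For $i=2$, Young's inequality $L^m*L^{1/(1-\epsilon)}\subset L^2$ then yields the bound on $\nabla^2V$.
\end{proof}

Next come two facts about a standard Gaussian vector $Z$ in $\R^d$. The first is the only place where antisymmetry is used.

\begin{lemma}\label{lem2}
(i) Let $F$ be a Borel function with $F(y,z)=-F(z,y)$ and $|F(y,z)|\leq L|y-z|^\alpha$. For $\sigma>0$ put $H(y)=\E F(y+\sqrt\sigma Z,y)$. Then
\[
\|H\|_0\leq CL\sigma^{\frac\alpha2},\qquad \|\nabla^i\cP_\tau H\|_0\leq CL\sigma^{\frac{1+\alpha}2}\tau^{-\frac{1+i}2},\quad i=0,1,\ \tau>0.
\]

(ii) Let $\psi$ be a Borel function with $|\psi(z)|\leq L(1+|z|)$. For $v\in\R^d$ put $D=\psi(Z+v)-\E\psi(Z)$. Then $\|D\|_\Lp\leq CL(1+|v|)$ and $|\E D|\leq CL|v|$.
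\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{heat}. For a Schwartz function $\varphi$, exchanging $y$ and $z$ gives
\begin{align*}
\int\varphi(y)H(y)dy&=\iint\varphi(y)F(z,y)K(\sigma,z-y)dzdy\\
&=\frac12\iint[\varphi(y)-\varphi(z)]F(z,y)K(\sigma,z-y)dzdy .
\end{align*}
Put $z=y+w$ and use $\int|\varphi(y)-\varphi(y+w)|dy\leq|w|\,\|\nabla\varphi\|_{L^1}$. This bounds the last expression by $CL\sigma^{(1+\alpha)/2}\|\nabla\varphi\|_{L^1}$. Now take for $\varphi$ the components of $\nabla^iK(\tau,y_0-\cdot)$, $y_0\in\R^d$, and apply \eqref{heat}.

(ii) The first bound is clear, and it implies the second when $|v|\geq1$. The function $v\mapsto\E\psi(Z+v)=\int\psi(z)K(1,z-v)dz$ has gradient $\E[\psi(Z+v)Z^\top]$. This is bounded by $CL$ on the unit ball, which settles the case $|v|\leq1$.
\end{proof}

The following estimate is the core of the paper.

\begin{lemma}\label{lem3}\textbf{(Antisymmetric functionals)}
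Let $F:[0,T]\times\R^d\times\R^d\to\R^d$ be a Borel function such that
\[
F(r,y,z)=-F(r,z,y),\qquad |F(r,y,z)|\leq g(r)|y-z|^\alpha,
\]
where $g\in L^m(0,T)$. Then
\[
\Big\|\int_0^TF(r,X_r^n,X^n_{\kappa_n(r)})dr\Big\|_\Lp\leq C\|g\|_{L^m(0,T)}\,\delta^{1+\alpha-2\epsilon}.
\]
\end{lemma}

\begin{proof}
Write $Y_j=X^n_{t_j}$. For $0\leq j,k<n$ define
\[
H_k(y)=\int_{t_k}^{t_{k+1}}\E F(r,y+B_r-B_{t_k},y)dr,\qquad u_j=\sum_{k=j}^{n-1}\cP_{(k-j)h}H_k,\qquad u_n=0.
\]
Thus $u_j(y)$ would be the mean of the integral over $[t_j,T]$, given $Y_j=y$, if there were no drift. Since $u_j=H_j+\cP_hu_{j+1}$, telescoping gives
\begin{equation}\label{dec}
\int_0^TF(r,X_r^n,X^n_{\kappa_n(r)})dr=u_0(x)+\sum_{j=0}^{n-1}D_j,
\end{equation}
where $D_j$ is the $\cF_{t_{j+1}}$-measurable random variable
\begin{equation}\label{D}
D_j=\Big[\int_{t_j}^{t_{j+1}}F(r,X^n_r,Y_j)dr-H_j(Y_j)\Big]+\Big[u_{j+1}(Y_{j+1})-\cP_hu_{j+1}(Y_j)\Big].
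\end{equation}
We bound these terms by means of three deterministic sequences,
\[
g_k=h^{\frac\alpha2}\int_{t_k}^{t_{k+1}}g(r)dr,\qquad c_j=\sum_{k=j}^{n-1}\frac{g_k}{k-j+1},\qquad \lambda_j=h^{\frac12-\frac1{\bar q}}\|f\|_{L^{\bar q}(t_j,t_{j+1})}.
\]

Lemma \ref{lem2}(i), with $\sigma=r-t_k\leq h$ and integrated in $r$, shows that for $l\geq1$
\[
\|H_k\|_0\leq Cg_k,\qquad \|\cP_{lh}H_k\|_0\leq Cg_kl^{-\frac12},\qquad \sqrt h\,\|\nabla\cP_{lh}H_k\|_0\leq Cg_kl^{-1}.
\]
We use the first bound for the first summands of $u_0$ and $u_{j+1}$, and the other two bounds for the remaining summands. This gives
\begin{equation}\label{u}
|u_0(x)|\leq C\sum_{k=0}^{n-1}\frac{g_k}{\sqrt{k+1}},\qquad |u_{j+1}(y+\sqrt hz)-u_{j+1}(y)|\leq Cc_j(1+|z|).
\end{equation}

For $r=t_j+\sigma$ with $0<\sigma\leq h$, the scheme reads
\[
X^n_r=Y_j+\sqrt\sigma(Z_r+v_r),\qquad Z_r=\frac{B_r-B_{t_j}}{\sqrt\sigma},\qquad v_r=\frac1{\sqrt\sigma}\int_{t_j}^rb(\tau,Y_j)d\tau .
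\]
Here $Z_r$ is standard Gaussian and independent of $\cF_{t_j}$, while $Y_j$ and $v_r$ are $\cF_{t_j}$-measurable. By H\"older's inequality and $1/\bar q<(1+\alpha)/2$,
\[
\sigma^{\frac\alpha2}|v_r|\leq\sigma^{\frac{1+\alpha}2-\frac1{\bar q}}\|f\|_{L^{\bar q}(t_j,t_{j+1})}\leq h^{\frac\alpha2}\lambda_j ,
\]
and in particular $|v_{t_{j+1}}|\leq\lambda_j$. We apply Lemma \ref{lem2}(ii), conditionally on $\cF_{t_j}$, to both brackets in \eqref{D}. In the first we take, for each $r$,
\[
\psi(z)=F(r,Y_j+\sqrt\sigma z,Y_j),\qquad L=g(r)\sigma^{\frac\alpha2},\qquad v=v_r,
\]
and integrate in $r$. In the second, by \eqref{u}, we may take
\[
\psi(z)=u_{j+1}(Y_j+\sqrt hz)-u_{j+1}(Y_j),\qquad L=Cc_j,\qquad v=v_{t_{j+1}}.
\]
Since $g_j\leq c_j$, the result is
\[
\|D_j\|_\Lp\leq Cc_j(1+\lambda_j),\qquad |\E^{t_j}D_j|\leq Cc_j\lambda_j .
\]
The variables $D_j-\E^{t_j}D_j$ are martingale differences. By the BDG, Minkowski and Cauchy--Schwarz inequalities,
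\begin{equation}\label{sum}
\Big\|\sum_jD_j\Big\|_\Lp\leq C\Big(\sum_j\|D_j\|_\Lp^2\Big)^{\frac12}+C\sum_jc_j\lambda_j\leq C\|c\|_{\ell^2}\big(1+\|\lambda\|_{\ell^2}\big).
\end{equation}

It remains to estimate the sequences. As $\epsilon>0$, we have $(l^{-1/2})_{l\geq1}\in\ell^{m'}$ and $(l^{-1})_{l\geq1}\in\ell^{1/(1-\epsilon)}$. So the inequalities of H\"older and Young give
\[
|u_0(x)|+\|c\|_{\ell^2}\leq C\|(g_k)\|_{\ell^m}\leq Ch^{\frac{1+\alpha}2-\epsilon}\|g\|_{L^m(0,T)}.
\]
As $\bar q\leq2$, we also have
\[
1+\|\lambda\|_{\ell^2}\leq1+\|\lambda\|_{\ell^{\bar q}}=1+\delta h^{-\frac12}\|f\|_{L^{\bar q}(0,T)}\leq C\delta h^{-\frac12}.
\]
By \eqref{dec} and \eqref{sum}, the norm in the lemma is at most $C\|g\|_{L^m(0,T)}\,\delta h^{\alpha/2-\epsilon}$. The claim follows because $\sqrt h\leq C\delta$ and $\alpha-2\epsilon>0$.
\end{proof}

Finally we need Kolmogorov's criterion with a weight (compare \cite[Lemma A.3]{GG}). We include the usual chaining proof.

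\begin{lemma}\label{lem4}
Let $\Xi$ have absolutely continuous paths, with $\Xi_0=0$ and
\[
\|\Xi_t-\Xi_s\|_\Lp\leq A\|f\|_{L^q(s,t)}(t-s)^\nu,\qquad 0\leq s<t\leq T.
\]
If $0<\gamma<\nu-1/p$, then $\|\Xi\|_{p,\gamma,q,T}\leq CA$.
\end{lemma}

\begin{proof}
Let $M_k$ be the maximum of $|\Xi_t-\Xi_s|/((t-s)^\gamma\|f\|_{L^q(s,t)})$ over the $2^k$ dyadic subintervals $[s,t]$ of $[0,T]$ of length $2^{-k}T$. Then $\|M_k\|_\Lp\leq CA2^{k/p-k(\nu-\gamma)}$, which is summable in $k$. Up to its endpoints, an arbitrary interval $[s,t]$ is the non-overlapping union of its maximal dyadic subintervals, and there are at most two of these of each length. Both the length and the $L^q$-norm of $f$ increase with the interval, so
\[
|\Xi_t-\Xi_s|\leq2(t-s)^\gamma\|f\|_{L^q(s,t)}\sum_{k\geq0}M_k .
\]
Taking $s=0$ also bounds $\sup_t|\Xi_t|$.
\end{proof}

\section{Proof of Theorem \ref{the1}}\label{sec3}
The assumption $q\geq2$ is used only in the last paragraph of this section. Until then $q$ is any exponent allowed by \eqref{ass}, $p\in[2,\infty)$, and
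\begin{equation}\label{par}
0<\epsilon<\alpha/2,\qquad 0<\gamma<\nu:=1/2-1/q+\epsilon .
\end{equation}
Put $e=X-X^n$ and $N(s,t)=\|f\|_{L^m(s,t)}$. Since $\nu=1/m-1/q>0$, H\"older's inequality gives
\begin{equation}\label{N}
N(s,t)\leq\|f\|_{L^q(s,t)}(t-s)^\nu .
\end{equation}
The argument has four steps.

\smallskip
\textbf{Step 1:} To represent $e_t-e_s$. Fix $s<t$ with $N(s,t)\leq N_0$. Let $b_\eta$ be the convolution of $b1_{[s,t]}$ with a standard mollifier of radius $\eta$ on $\R^{1+d}$. It is smooth and bounded together with all its derivatives. By Minkowski's inequality,
\begin{equation}\label{moll}
\Big(\int_s^t\|b_\eta(r)\|_\alpha^mdr\Big)^{\frac1m}\leq N(s,t).
\end{equation}
Let $V$ solve \eqref{pde} with $a=b_\eta$, and put $G=I+\nabla V$ and $\phi(r)=\|\nabla^2V(r)\|_0$. By Lemma \ref{lem1}, uniformly in $\eta$,
\begin{equation}\label{V}
\sup_{s\leq r\leq t}\|\nabla V(r)\|_0+\|\phi\|_{L^2(s,t)}\leq CN(s,t)\leq C.
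\end{equation}
Apply It\^o's formula to $X_r+V(r,X_r)$ and to $X_r^n+V(r,X_r^n)$ on $[s,t]$, and subtract. In view of \eqref{pde},
\begin{equation}\label{ito}
e_t-e_s=V(s,X_s)-V(s,X_s^n)+\int_s^t\big[G(r,X_r)-G(r,X_r^n)\big]dB_r+Q+R_\eta,
\end{equation}
where
\begin{align*}
Q&=\int_s^tG(r,X_r^n)\big[b(r,X_r^n)-b(r,X^n_{\kappa_n(r)})\big]dr,\\
R_\eta&=\int_s^t\big[G(b-b_\eta)\big](r,X_r)dr-\int_s^t\big[G(b-b_\eta)\big](r,X^n_r)dr .
\end{align*}

The term $R_\eta$ vanishes in the limit. Indeed, $\int_s^t|b-b_\eta|(r,y_r)dr\to0$ as $\eta\downarrow0$ for every constant path $y$, by the H\"older continuity of $b$ in space and the continuity of translations in $L^1(\R)$. The same then holds for step functions $y$. By \eqref{moll} and uniform approximation, it holds for all continuous $y$. These integrals are bounded by a constant and $|G|\leq C$, so dominated convergence gives $\|R_\eta\|_\Lp\to0$.

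\smallskip
\textbf{Step 2:} To estimate $Q$. Split the integrand of $Q$ into $S+F$ as in \eqref{split}, with $y=X^n_r$ and $z=X^n_{\kappa_n(r)}$. By \eqref{V},
\[
|G(r,y)-G(r,z)|\leq C\min\{1,\phi(r)|y-z|\}\leq C\big(\phi(r)|y-z|\big)^{1-2\epsilon},
\]
and hence $|S(r,y,z)|\leq Cf(r)\phi(r)^{1-2\epsilon}|y-z|^{1+\alpha-2\epsilon}$. Use \eqref{step} with $2p$ in place of $p$, and then H\"older's inequality, noting that $(1-2\epsilon)m'=2$. The contribution of $S$ to $\|Q\|_\Lp$ is then at most
\[
C\delta^{1+\alpha-2\epsilon}\int_s^tf(r)\phi(r)^{1-2\epsilon}dr\leq C\delta^{1+\alpha-2\epsilon}N(s,t)\|\phi\|_{L^2(s,t)}^{1-2\epsilon}.
\]
The function $F$, extended by zero for $r\notin[s,t]$, satisfies the assumptions of Lemma \ref{lem3} with $g=Cf1_{[s,t]}$. Therefore, uniformly in $\eta$,
\begin{equation}\label{Q}
\|Q\|_\Lp\leq CN(s,t)\,\delta^{1+\alpha-2\epsilon}.
\end{equation}

\textbf{Step 3:} To estimate $e_t-e_s$. Let
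\[
\cE(t)=\delta^{1+\alpha-2\epsilon}+\sup_{r\leq t}\|e_r\|_\Lp,
\]
which is finite because $|e_r|\leq2\|f\|_{L^1(0,T)}$. By \eqref{V}, $|V(s,X_s)-V(s,X^n_s)|\leq CN(s,t)|e_s|$. By the BDG and Minkowski inequalities, the stochastic integral in \eqref{ito} has $L^p$-norm at most
\[
C\Big(\int_s^t\phi(r)^2\|e_r\|_\Lp^2dr\Big)^{\frac12}\leq CN(s,t)\cE(t).
\]
Insert these bounds and \eqref{Q} into \eqref{ito}, and let $\eta\downarrow0$. We obtain a constant $C_1$ such that
\begin{equation}\label{loc}
\|e_t-e_s\|_\Lp\leq C_1N(s,t)\cE(t)\qquad\text{whenever }N(s,t)\leq N_0 .
\end{equation}

Choose $0=s_0<\dots<s_J=T$ with $N(s_i,s_{i+1})\leq N_1:=\min\{N_0,1/(2C_1)\}$. Since $N(s,t)^m=\int_s^tf^mdr$, this is possible with $J\leq1+(N(0,T)/N_1)^m\leq C$. By \eqref{loc}, $\cE(s_{i+1})\leq\cE(s_i)+\frac12\cE(s_{i+1})$. Hence $\cE(T)\leq2^J\cE(0)=2^J\delta^{1+\alpha-2\epsilon}$. Now cut an arbitrary interval $[s,t]$ at the points $s_i$ and apply \eqref{loc} to each of the at most $J$ pieces. This gives
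\begin{equation}\label{inc}
\|e_t-e_s\|_\Lp\leq CN(s,t)\,\delta^{1+\alpha-2\epsilon},\qquad 0\leq s<t\leq T.
\end{equation}

\textbf{Step 4:} To estimate the H\"older norm. The paths of $e$ are absolutely continuous and $e_0=0$. For $p>1/(\nu-\gamma)$, the bounds \eqref{inc} and \eqref{N} and Lemma \ref{lem4} yield
\begin{equation}\label{all}
\|X-X^n\|_{p,\gamma,q,T}\leq C\delta^{1+\alpha-2\epsilon}.
\end{equation}
The left side increases with $p$, so \eqref{all} holds for every $p\in[2,\infty)$.

Now let $q\geq2$. Then $\delta=(T/n)^{1/2}$, so the right side of \eqref{all} is $Cn^{-(1+\alpha)/2+\epsilon}$. Since $\|e\|_{p,\gamma,T}\leq(1+\|b\|_{q,\alpha})\|e\|_{p,\gamma,q,T}$, Theorem \ref{the1} follows. \qed

\section{Proof of Theorem \ref{the2}}\label{sec4}
The parameters in \eqref{new} satisfy \eqref{par}, and $\delta=(T/n)^{1-1/q}$ when $q<2$. Thus \eqref{new} is exactly \eqref{all}. Given $\gamma\in(0,(1+\alpha)/2-1/q)$, choose $\epsilon$ with $\gamma+1/q-1/2<\epsilon<\alpha/2$. Then \eqref{new} applies and $1+\alpha-2\epsilon>1$, which proves \eqref{old}. \qed

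\begin{thebibliography}{99}\small

\bibitem{BDG} Butkovsky, O., Dareiotis, K., Gerencs\'er, M.: Approximation of SDEs: a stochastic sewing approach. Probab. Theory Related Fields 181, 975--1034 (2021).

\bibitem{DG} Dareiotis, K., Gerencs\'er, M.: On the regularisation of the noise for the Euler--Maruyama scheme with irregular drift. Electron. J. Probab. 25, 1--18 (2020).

\bibitem{DGL} Dareiotis, K., Gerencs\'er, M., L\^e, K.: Quantifying a convergence theorem of Gy\"ongy and Krylov. Ann. Appl. Probab. 33, 2291--2323 (2023).

\bibitem{DFGW} De Masi, A., Ferrari, P.A., Goldstein, S., Wick, W.D.: An invariance principle for reversible Markov processes. Applications to random motions in random environments. J. Stat. Phys. 55, 787--855 (1989).

\bibitem{EMY} Ellinger, S., M\"uller-Gronbach, T., Yaroslavtseva, L.: On optimal error rates for strong approximation of SDEs with a H\"older continuous drift coefficient. Preprint (2025).

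\bibitem{FGP} Flandoli, F., Gubinelli, M., Priola, E.: Well-posedness of the transport equation by stochastic perturbation. Invent. Math. 180, 1--53 (2010).

\bibitem{GG} Galeati, L., Gerencs\'er, M.: Solution theory of fractional SDEs in complete subcritical regimes. Forum Math. Sigma 13, e12 (2025).

\bibitem{Gor} Gordin, M.I.: The central limit theorem for stationary processes. Soviet Math. Dokl. 10, 1174--1176 (1969).

\bibitem{Kry} Krylov, N.V.: Lectures on Elliptic and Parabolic Equations in H\"older Spaces. American Mathematical Society, Providence (1996).

\bibitem{KP} Krylov, N.V., Priola, E.: Elliptic and parabolic second-order PDEs with growing coefficients. Comm. Partial Differential Equations 35, 1--22 (2010).

\bibitem{Le} L\^e, K.: A stochastic sewing lemma and applications. Electron. J. Probab. 25, 1--55 (2020).

\bibitem{MT17} Menoukeu Pamen, O., Taguchi, D.: Strong rate of convergence for the Euler--Maruyama approximation of SDEs with H\"older continuous drift coefficient. Stochastic Process. Appl. 127, 2542--2559 (2017).

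\bibitem{MT26} Moritoki, T., Taguchi, D.: Strong rate of convergence for the Euler--Maruyama scheme of SDEs with unbounded H\"older continuous drift coefficient. arXiv:2601.04738 (2026).

\bibitem{NS} Neuenkirch, A., Sz\"olgyenyi, M.: The Euler--Maruyama scheme for SDEs with irregular drift: convergence rates via reduction to a quadrature problem. IMA J. Numer. Anal. 41, 1164--1196 (2021).

\bibitem{Ver} Veretennikov, A.Yu.: On strong solutions and explicit formulas for solutions of stochastic integral equations. Math. USSR-Sb. 39, 387--403 (1981).

\bibitem{WHLY} Wei, J., Hu, J., Lv, G., Yuan, C.: The Euler--Maruyama method for SDEs with low-regularity drift. arXiv:2508.10512 (2025).

\bibitem{WHLY2} Wei, J., Hu, J., Lv, G., Yuan, C.: Strong solutions and sharp Euler--Maruyama approximations for SDEs with Lebesgue--Dini drift. arXiv:2602.12456 (2026).

\bibitem{WHY} Wei, J., Hu, J., Yuan, C.: Stochastic equations with low regularity drifts. arXiv:2310.00421 (2023).

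\bibitem{Zvo} Zvonkin, A.K.: A transformation of the phase space of a diffusion process that removes the drift. Math. USSR-Sb. 22, 129--149 (1974).

\end{thebibliography}
\end{document}
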